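\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Lipschitz envelopes and the strong Nakano property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azouzi, Ben Rjeb and Tradacete proved that the free Banach lattices over finite dimensional spaces have the strong Nakano property up to a universal constant. We give an elementary proof, with the optimal constant $1$. The upper bound is defined by an explicit formula, and its norm is computed with the triangle inequality. We also include a short common proof of their two negative results, on spaces containing $c_0$ or $L_1$.
\end{abstract}

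\subjclass[2020]{46B42}
\keywords{Free Banach lattice; strong Nakano property; Lipschitz envelope}

\maketitle

\section{Introduction and preliminaries}

An upwards directed set in the unit ball of a Banach lattice may have no upper bound, or only upper bounds of large norm. Following \cite{ART}, a Banach lattice $X$ has the \emph{strong Nakano property} if neither of these things happens: each non-empty upwards directed set $A\subset X_+$ with $M=\sup_{a\in A}\|a\|<\infty$ lies below an element of norm $M$. Asking only for norm at most $\lambda M$ gives the \emph{$\lambda$-strong Nakano property}. This implies the \emph{$\lambda$-Fatou property}, which requires that $\|\sup A\|\le\lambda M$ whenever such a set has a supremum in $X$.

We are concerned with these properties for the free Banach lattice over a real Banach space $E$, and we use its description from \cite{ART}. For a positively homogeneous function $f:E^*\to\mathbb R$, let $\|f\|_{FBL[E]}$ be the least constant $C$ such that
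\begin{equation}\label{eq:norm}
\sum_{i=1}^m|f(x_i^*)|\le C\sup_{x\in B_E}\sum_{i=1}^m|x_i^*(x)|
\qquad(m\in\mathbb N,\ x_1^*,\dots,x_m^*\in E^*).
\end{equation}
The functions admitting such a constant form a Banach lattice $H_1[E]$ under the pointwise operations. It contains the evaluations $\delta_x(x^*)=x^*(x)$, for $x\in E$, and $\|\delta_x\|_{FBL[E]}=\|x\|$. The closed vector sublattice that they generate is $FBL[E]$.

Avil\'es, Rodr\'iguez and Tradacete \cite{ART} established the strong Nakano property for $FBL[\ell_1(\Gamma)]$. The main theorem of Azouzi, Ben Rjeb and Tradacete \cite[Theorem 3.4]{ABT} provides a universal constant $\lambda_{fin}$ such that $FBL[E]$ has the $\lambda$-strong Nakano property whenever $\dim E<\infty$ and $\lambda>\lambda_{fin}$. Their proof uses a lemma of Szarek \cite{Sz} to bound the length $m$ in \eqref{eq:norm}, and then builds an upper bound from a fine covering of the dual sphere.

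The constant is now known to be $1$. Indeed, Ianina and Oikhberg \cite{IO} showed, by means of the theory of summing operators, that $FBL[E]$ has the strong Nakano property exactly when $E$ has the Gelfand--Phillips property of order $1$, which every finite dimensional space does. In finite dimensions there is a quicker route through the Pietsch-type domination theorem at the end of \cite[Section 2]{ART}. That theorem applies Ky Fan's lemma to the weak$^*$ compact set of probability measures on $B_{E^{**}}$, and finds for each $f\in H_1[E]_+$ such a measure $\mu$ with
$$
f(x^*)\le\|f\|_{FBL[E]}\int_{B_{E^{**}}}|x^{**}(x^*)|\,d\mu(x^{**})\qquad(x^*\in E^*).
$$
One takes $f$ to be the pointwise supremum of the directed set, and notes that the right-hand side is continuous.

The purpose of this note is to show that neither Szarek's lemma nor a dominating measure is needed. The least $M$-Lipschitz function above the directed set already has norm $M$, and this can be read off from \eqref{eq:norm} with no separation or minimax argument. The formula for this function is classical: it is the Pasch--Hausdorff envelope (see \cite[Chapter 9]{RW}), familiar from McShane's extension theorem \cite{McS}. Its compatibility with positive homogeneity is used, for example, in \cite{Ma}. Our contribution is the observation that it preserves the free norm.

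Section \ref{s:basic} records two standard facts about continuity of the elements of $FBL[E]$. The main theorem is proved in Section \ref{s:main}. Section \ref{s:negative}, which is independent of that proof, deals with spaces containing $c_0$ or $L_1$. Unexplained terminology on Banach lattices can be found in \cite{MN}.

\section{Basic facts}\label{s:basic}

By the case $m=1$ of \eqref{eq:norm}, convergence in $H_1[E]$ implies uniform convergence on bounded subsets of $E^*$. Every element of $FBL[E]$ is therefore weak$^*$ continuous on bounded sets. In finite dimensions there is a well-known converse (see \cite[Proposition 5.3]{dePW} and \cite[Proposition 3.2]{LT}), on which the proof in \cite{ABT} also relies. We include the argument.

\begin{lemma}\label{l:continuous}
If $E$ is finite dimensional, then every continuous positively homogeneous function $g:E^*\to\mathbb R$ belongs to $FBL[E]$.
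\end{lemma}

\begin{proof}
We may assume $E\ne\{0\}$. Take a basis $e_1,\dots,e_n$ of $E$, let $u=\sum_{j=1}^n|\delta_{e_j}|$, and consider the compact set $K=\{x^*\in E^*:u(x^*)=1\}$. The restrictions to $K$ of the elements of $FBL[E]$ form a vector sublattice of $C(K)$ which contains the constants and separates points. Such a sublattice is dense, by the Stone--Weierstrass theorem. So for each $\varepsilon>0$ there is $h\in FBL[E]$ with $|g-h|\le\varepsilon u$ on $K$, and hence on $E^*$ by homogeneity. Thus $\|g-h\|_{FBL[E]}\le\varepsilon\|u\|_{FBL[E]}$, and $g\in FBL[E]$.
\end{proof}

\section{The strong Nakano property in finite dimensions}\label{s:main}

\begin{theorem}\label{t:main}
If $E$ is a finite dimensional Banach space, then $FBL[E]$ has the strong Nakano property.
\end{theorem}

\begin{proof}
Let $A\subset FBL[E]_+$ be non-empty and upwards directed, with $M=\sup_{f\in A}\|f\|_{FBL[E]}<\infty$. Define
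$$
g(x^*)=\sup\big\{f(y^*)-M\|x^*-y^*\|:\ f\in A,\ y^*\in E^*\big\}\qquad(x^*\in E^*).
$$
The choice $y^*=x^*$ shows that $g\ge f\ge0$ for all $f\in A$.

Fix $x_1^*,\dots,x_m^*\in E^*$. Given $f_1,\dots,f_m\in A$ and $y_1^*,\dots,y_m^*\in E^*$, apply \eqref{eq:norm} to an element of $A$ lying above all the $f_i$, and then use the triangle inequality:
$$
\sum_{i=1}^m f_i(y_i^*)\le M\sup_{x\in B_E}\sum_{i=1}^m|y_i^*(x)|
\le M\sup_{x\in B_E}\sum_{i=1}^m|x_i^*(x)|+M\sum_{i=1}^m\|x_i^*-y_i^*\|.
$$
Move the last term to the left and take the supremum over each pair $(f_i,y_i^*)$ separately. This gives
\begin{equation}\label{eq:g}
\sum_{i=1}^m g(x_i^*)\le M\sup_{x\in B_E}\sum_{i=1}^m|x_i^*(x)|.
\end{equation}

In particular $g$ is finite. It is $M$-Lipschitz, being a supremum of $M$-Lipschitz functions of $x^*$, and the substitution $y^*\mapsto ty^*$ gives $g(tx^*)=tg(x^*)$ for $t>0$. Hence $g\in FBL[E]$ by Lemma \ref{l:continuous}. Its norm is at most $M$ by \eqref{eq:g}, and at least $M$ because $g$ is an upper bound of $A$.
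\end{proof}

\begin{remark}
The idea of comparing $(x_i^*)$ with a perturbed family is already present in \cite[Lemma 3.3]{ABT}. There the errors accumulate with $m$, which is why $m$ has to be bounded. Here the term $-M\|x^*-y^*\|$ in the definition of $g$ cancels them, whatever the value of $m$.
\end{remark}

\begin{remark}
The proof also covers the free $p$-convex Banach lattice $FBL^{(p)}[E]$ of \cite{JLTTT}, for $1<p<\infty$ and $\dim E<\infty$; the result is again a case of \cite{IO}. In this lattice $|f(x_i^*)|$, $C$ and $|x_i^*(x)|$ are replaced in \eqref{eq:norm} by their $p$-th powers, which does not affect Lemma \ref{l:continuous}. Put
$$
d(x^*,y^*)=\sup_{x\in B_E}\big||x^*(x)|^p-|y^*(x)|^p\big|,
$$
and define $g\ge0$ by
$$
g(x^*)^p=\sup\big\{f(y^*)^p-M^p\,d(x^*,y^*):\ f\in A,\ y^*\in E^*\big\}.
$$
Since $|y^*(x)|^p\le|x^*(x)|^p+d(x^*,y^*)$ for $x\in B_E$, the computation above gives \eqref{eq:g} with $p$-th powers. Moreover, $d$ is a continuous pseudometric with $d(tx^*,ty^*)=t^pd(x^*,y^*)$ for $t>0$, so $g$ is continuous and positively homogeneous. It is therefore an upper bound of $A$ in $FBL^{(p)}[E]$ of norm $M$.
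\end{remark}

\section{Spaces containing $c_0$ or $L_1$}\label{s:negative}

It is also proved in \cite[Proposition 3.5 and Theorem 3.6]{ABT} that, for every $\lambda$, a copy of $c_0$ in $E$ rules out the $\lambda$-strong Nakano property of $FBL[E]$, and a copy of $L_1[0,1]$ rules out the $\lambda$-Fatou property. Both statements come from the next lemma, which is itself a consequence of the results of \cite{IO}. The direct proof below follows the truncation argument of \cite[Theorem 4.13]{ART} and \cite[Theorem 3.6]{ABT}. Using a net in place of a sequence removes the need for Sobczyk's theorem and for a reduction to separable spaces.

\begin{lemma}\label{l:compact}
Let $E$ be a Banach space such that $FBL[E]$ has the $\lambda$-Fatou property. Let $(x_k)$ be a sequence in $E$ and put $f_n=\bigvee_{k=1}^n|\delta_{x_k}|$. If $M=\sup_n\|f_n\|_{FBL[E]}$ is finite, then $\{x_k:k\in\mathbb N\}$ is relatively compact.
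\end{lemma}

\begin{proof}
We have $\|x_k\|\le M$, so $q(x^*)=\sup_k|x^*(x_k)|=\sup_nf_n(x^*)$ is a seminorm on $E^*$. Suppose that the bounded set $\{x_k\}$ is not relatively compact. Then there is $c>0$ such that each finite dimensional subspace $F\subset E$ is at distance at least $c$ from some $x_k$. The Hahn--Banach theorem gives $z_F^*\in B_{E^*}$ vanishing on $F$ with $q(z_F^*)\ge c$. With the subspaces ordered by inclusion, $(z_F^*)$ is a weak$^*$ null net.

We claim that every $g\in FBL[E]_+$ is the supremum in $FBL[E]$ of the increasing sequence $(g\wedge f_n)$. Let $h\in FBL[E]$ be an upper bound of this sequence, so that $h\ge\min\{g,q\}$ pointwise. Fix $x^*\in E^*$ and choose $t>0$ with $tc\ge q(x^*)+g(x^*)$. Then $q(x^*+tz_F^*)\ge g(x^*)$, whence
$$
h(x^*+tz_F^*)\ge\min\{g(x^*+tz_F^*),\,g(x^*)\}.
$$
Since $g$ and $h$ are weak$^*$ continuous on bounded sets, in the limit $h(x^*)\ge g(x^*)$. This proves the claim. The $\lambda$-Fatou property now gives $\|g\|_{FBL[E]}\le\lambda M$ for all $g\in FBL[E]_+$, which is impossible as $E\ne\{0\}$.
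\end{proof}

\begin{theorem}
If a Banach space $E$ contains an isomorphic copy of $c_0$ or of $L_1[0,1]$, then $FBL[E]$ fails the $\lambda$-Fatou property, and hence the $\lambda$-strong Nakano property, for every $\lambda\ge1$.
\end{theorem}

\begin{proof}
Let $Z$ be either space and let $T:Z\to E$ be an isomorphic embedding. If $Z=c_0$, let $(v_k)$ be the unit vector basis, and for $\theta\in\{-1,1\}^n$ put $u_\theta=2^{-n}\sum_{j=1}^n\theta_jv_j$. If $Z=L_1[0,1]$, let $(v_k)$ be the Rademacher functions, and let $u_\theta$ be the indicator function of $\{v_1=\theta_1,\dots,v_n=\theta_n\}$. In both cases $\|u_\theta\|=2^{-n}$ and $v_k=\sum_\theta\theta_ku_\theta$ for $k\le n$. Therefore
$$
\Big\|\bigvee_{k=1}^n|\delta_{Tv_k}|\Big\|_{FBL[E]}
\le\Big\|\sum_{\theta\in\{-1,1\}^n}|\delta_{Tu_\theta}|\Big\|_{FBL[E]}\le\|T\|.
$$
On the other hand, $\|v_k-v_l\|=1$ for $k\ne l$, so $\{Tv_k\}$ is not relatively compact. The conclusion follows from Lemma \ref{l:compact}.
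\end{proof}

\begin{thebibliography}{99}

\bibitem{ART} A. Avil\'es, J. Rodr\'iguez and P. Tradacete, \emph{The free Banach lattice generated by a Banach space}, J. Funct. Anal. \textbf{274} (2018), 2955--2977.

\bibitem{ABT} Y. Azouzi, A. Ben Rjeb and P. Tradacete, \emph{The strong Nakano property in Banach lattices}, arXiv:2401.15629 (2024).

\bibitem{IO} A. Ianina and T. Oikhberg, \emph{Upper bound properties of free and related Banach lattices via operators}, arXiv:2609.11928 (2026).

\bibitem{JLTTT} H. Jard\'on-S\'anchez, N. J. Laustsen, M. A. Taylor, P. Tradacete and V. G. Troitsky, \emph{Free Banach lattices under convexity conditions}, arXiv:2101.03510 (2021).

\bibitem{LT} N. J. Laustsen and P. Tradacete, \emph{Banach lattices of positively homogeneous functions induced by a Banach space}, arXiv:2404.06497 (2024).

\bibitem{Ma} A. Mandal, \emph{A proper closed subspace of the Lipschitz dual containing the linear dual}, arXiv:2512.04454 (2025).

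\bibitem{McS} E. J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{MN} P. Meyer-Nieberg, \emph{Banach Lattices}, Springer, Berlin, 1991.

\bibitem{dePW} B. de Pagter and A. W. Wickstead, \emph{Free and projective Banach lattices}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{145} (2015), 105--143.

\bibitem{RW} R. T. Rockafellar and R. J-B Wets, \emph{Variational Analysis}, Springer, Berlin, 1998.

\bibitem{Sz} S. J. Szarek, \emph{Computing summing norms and type constants on few vectors}, Studia Math. \textbf{98} (1991), 147--156.

\end{thebibliography}

\end{document}
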